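\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Hdg}{\mathcal{H}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sig}{sig}

\title[Derived invariance of Faltings heights]
{Derived invariance of Faltings heights, Hodge bundles and real periods}
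\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth projective varieties over a global field with equivalent derived categories are shown to have isometric Hodge bundles, and hence equal Faltings heights. At a real place, corresponding pluricanonical forms have equal integrals over the real points. In particular, the real period of a Calabi--Yau variety of any dimension is a derived invariant. The proof finds the homology class of the real locus in the signature of Serre duality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $X$ and $Y$ be smooth projective geometrically connected varieties over a field $K$. Let $\Phi \colon D^{b}(X) \isomto D^{b}(Y)$ be a $K$-linear exact equivalence. Then $X$ and $Y$ have the same dimension $n$, and $\Phi$ matches each $m$-canonical form $\eta_{X}$ on $X$ with an $m$-canonical form $\eta_{Y}$ on $Y$ (\cite{Orl03}, \cite[Proposition 6.1]{Huy06}). Serre duality gives this matching a canonical normalization (Proposition \ref{0005}).

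The first example, due to Mukai \cite{Muk81}, is an abelian variety and its dual. Here the matching of top forms is, up to sign, the isomorphism \cite[(1.1)]{Suz25}. Suzuki proves that it respects N\'eron lattices, complex periods and real periods. We will show that periods and heights are respected by every derived equivalence.

A form $\eta = f \cdot (dx_{1} \wedge \dots \wedge dx_{n})^{\otimes m}$ over $\R$ defines the density $|\eta|^{1/m} = |f|^{1/m} dx_{1} \cdots dx_{n}$ on real points. A form over $\C$ likewise defines the density $|\eta \wedge \bar{\eta}|^{1/m}$ on complex points.

\begin{theorem}[Theorem \ref{0016}] \label{0001}
Let $m \ge 1$, and let $\eta_{X}$ and $\eta_{Y}$ be corresponding $m$-canonical forms. If $K = \R$, then
\[
	\int_{X(\R)} |\eta_{X}|^{1/m} = \int_{Y(\R)} |\eta_{Y}|^{1/m}.
\]
If $K = \C$, then
\[
	\int_{X(\C)} |\eta_{X} \wedge \bar{\eta}_{X}|^{1/m}
	= \int_{Y(\C)} |\eta_{Y} \wedge \bar{\eta}_{Y}|^{1/m}.
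\]
\end{theorem}

The complex case with $m = 1$ already follows from the invariance of the Mukai pairing (\cite{Cal05}). The real case was known for dual abelian varieties (\cite[Proposition 5.1]{Suz25}), by a computation with the period lattice. For derived equivalent real K3 surfaces, Hassett and Tschinkel \cite{HT17} showed that the real loci are diffeomorphic, using Nikulin's classification; this does not compare their volumes. Theorem \ref{0001} needs no uniformization, classification or birational map. It applies, for instance, to the non-birational Calabi--Yau threefolds of \cite{BC09}.

Next let $K$ be a global field. Let $C$ be $\Spec \Order_{K}$ or the smooth proper curve of $K$. At a closed point of $C$, call an $n$-form on $X$ \emph{integral} if it extends to a section of the dualizing sheaf of every proper flat model. If a regular model exists, it suffices to test that model. The integral forms make up a vector bundle $\Hdg(X)$ on $C$ (Proposition \ref{0008}), which we call the \emph{Hodge bundle}. Over a number field, we give it the Faltings metrics $\|\omega\|^{2} = \int_{X(\C)} |\omega \wedge \bar{\omega}|$. The \emph{Faltings height} $h(X)$ is its Arakelov degree, or its degree over a function field.

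\begin{theorem}[Theorems \ref{0009}, \ref{0017}] \label{0002}
The matching of $n$-forms induces an isomorphism $\Hdg(X) \cong \Hdg(Y)$, which is an isometry if $K$ is a number field. In particular, $h(X) = h(Y)$.
\end{theorem}

There is no hypothesis on the characteristic or the reduction, and no resolution of singularities of the models is used. The theorem applies over all finite extensions of $K$, so it covers stable heights as well. For dual abelian varieties, the equality of stable heights goes back to Raynaud \cite{Ray85} and Moret-Bailly \cite{MB85}.

If $K$ is a number field and $\Hdg(X)$ has rank one, define the \emph{global period} of $X$ by
\[
	\frac{1}{[\Hdg(X) : \Order_{K} \omega]}
	\prod_{v \text{ real}} \int_{X(K_{v})} |\omega|
	\prod_{v \text{ complex}} \int_{X(K_{v})} |\omega \wedge \bar{\omega}|
\]
for any non-zero $\omega \in \Hdg(X)$. The two theorems above combine as follows.

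\begin{theorem}[Theorem \ref{0017}] \label{0003}
Derived equivalent varieties of geometric genus one over a number field have equal global periods.
\end{theorem}

Our results have one limitation at the finite places: we compare lattices of forms, not $p$-adic volumes. For an abelian variety without semistable reduction, $\Hdg$ is in general only contained in the N\'eron lattice. Theorem \ref{0002} therefore does not replace \cite[Theorem 1.2]{Suz25} in that case. See also Remark \ref{0018}.

\subsection{Outline of the proofs}

For Theorem \ref{0002}, we regard a class in $H^{n}(X, \Order_{X})$ as an endomorphism of $\Order_{X}$ of degree $n$. We transport it to $\Phi(\Order_{X})$ and take its trace. Unlike the Chern character of the kernel, this operation has no denominators. It extends to integral models after flattening.

For Theorem \ref{0001}, the problem is to see the cycle $X(\R)$ in the derived category. Suppose that $X$ has a nowhere vanishing real $n$-form and that $4$ divides $n$. For an object $F$ over $\C$ with complex conjugate $\bar{F}$, Serre duality is a Hermitian form on $R\Hom(\bar{F}, F)$. When $F$ moves in a family over a variety $T$, the signature of this form is a virtual topological vector bundle $\sig P(F)$ on $T(\C)$. For the family of points of $X$, it is supported on $X(\R)$. A Riemann--Roch argument then computes it for all families.

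\begin{theorem}[Theorem \ref{0014}] \label{0004}
In this situation, there is a class
\[
	\theta_{X} = \pm [X(\R)] + (\text{terms of degree} > n) \in H^{\ast}(X(\C), \Q)
\]
with the following property. For every smooth quasi-projective complex variety $T$ and every $F \in D^{b}(X_{\C} \times T)$, we have
\[
	\sum_{j} 2^{-j} \ch_{j}(\sig P(F)) = \mathrm{pr}_{T \ast} \bigl( \ch(F) \td(X) \, \theta_{X} \bigr).
\]
\end{theorem}

The left-hand side is preserved by equivalences. Pairing it with a holomorphic $n$-form gives the equality of real periods. To treat forms with zeros and pluricanonical forms, we remove the zeros and pass to a cyclic cover. For this reason, we develop the theory for quasi-projective varieties.

Throughout, functors between derived categories are derived, and pullbacks along projections are omitted from the notation.

\subsection{Note on related work}

Signatures of families of Hermitian complexes go back to Lusztig \cite{Lus72}. The operator formula in Section \ref{0019} is that of Higson and Roe \cite{HR05}. Theorem \ref{0004} is a relative of the $G$-signature theorem \cite{AS68}, although its proof uses no index theory. It also resembles the description of crosscap states in \cite{HW08}. Restricting an equivalence to loci defined by pluricanonical forms is an idea of Toda \cite{Tod06}, and the passage to cyclic covers follows Bridgeland and Maciocia \cite{BM17}. Traces on images of line bundles were used by Abuaf \cite{Abu17} to study $H^{\ast}(X, \Order_{X})$ over $\C$.

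\section{Canonical forms}

Let $U$ be a smooth quasi-projective $K$-scheme of pure dimension $n$. Write $\Omega_{U}$ for its canonical bundle. For $F \in D^{b}(U)$ with proper support, Serre duality is given by a trace map
\[
	\Tr \colon \Ext^{n}(F, F \otimes \Omega_{U}) \to K.
\]
It is graded cyclic. It is compatible with field extensions and \'etale pushforwards, and with external products up to sign. For an $n$-form $\omega$ and $u \in \Ext^{n}(F, F)$, put $\Tr_{\omega}(u) = \Tr((1 \otimes \omega) \circ u)$. At a rational point $x$, we have $\Ext^{\ast}(\Order_{x}, \Order_{x}) = \bigwedge^{\ast} T_{x} U$ and
\begin{equation} \label{0020}
	\Tr_{\omega}(\partial_{1} \cdots \partial_{n}) = \pm \omega(\partial_{1}, \dots, \partial_{n}),
\end{equation}
with a sign depending only on $n$.

Let $X$, $Y$ and $\Phi$ be as in the introduction. By Orlov's theorem (\cite[Theorem 5.14]{Huy06}), $\Phi$ has a kernel $E \in D^{b}(X \times Y)$, unique up to isomorphism. This kernel is invertible under convolution. Hence it also defines an equivalence from $D^{b}(Y)$ to $D^{b}(X)$. For the same reason, the maps $\eta \mapsto 1 \otimes \eta$ are bijections
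\begin{equation} \label{0021}
	\begin{split}
		\Gamma(X, \Omega_{X}^{\otimes m}) &\isomto \Hom(E, E \otimes \Omega_{X}^{\otimes m}), \\
		\Gamma(Y, \Omega_{Y}^{\otimes m}) &\isomto \Hom(E, E \otimes \Omega_{Y}^{\otimes m}).
	\end{split}
\end{equation}
The next statement is standard. We include a proof because our results depend on the normalization.

\begin{proposition} \label{0005}
There is a unique isomorphism $\rho \colon E \otimes \Omega_{X} \isomto E \otimes \Omega_{Y}$ such that the induced isomorphisms $\rho_{F} \colon \Phi(F \otimes \Omega_{X}) \isomto \Phi(F) \otimes \Omega_{Y}$ satisfy
\[
	\Tr(\rho_{F} \circ \Phi(u)) = \Tr(u)
\]
for all $F \in D^{b}(X)$ and $u \in \Ext^{n}(F, F \otimes \Omega_{X})$. It is compatible with field extensions and with composition of equivalences.
\end{proposition}

\begin{proof}
Serre duality gives a unique isomorphism of exact functors $\rho'_{F}$ with this trace property. By the uniqueness of kernels, some isomorphism $\rho$ exists. It is unique up to $K^{\times}$ by \eqref{0021} with $m = 0$.

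The isomorphisms $\rho_{F}$ and $\rho'_{F}$ differ by an automorphism $\varepsilon$ of the identity functor of $D^{b}(X)$. On the powers of a very ample line bundle, $\varepsilon$ acts by scalars. These scalars agree, since there are non-zero maps between the powers. Rescale $\rho$ so that they equal $1$. An automorphism of the identity functor is determined by its restriction to an ample sequence (\cite[Proposition 4.23]{Huy06}), so $\varepsilon = 1$.

The normalization can be tested on $F = \Order_{X}$, so it is preserved by field extensions. Compatibility with composition follows from uniqueness.
\end{proof}

Iterating $\rho$ gives $\rho^{(m)} \colon E \otimes \Omega_{X}^{\otimes m} \isomto E \otimes \Omega_{Y}^{\otimes m}$. We say that $\eta_{X}$ and $\eta_{Y}$ \emph{correspond} if
\begin{equation} \label{0006}
	\rho^{(m)} \circ (1 \otimes \eta_{X}) = 1 \otimes \eta_{Y}.
\end{equation}
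By \eqref{0021}, this defines an isomorphism of canonical rings. Its inverse is the isomorphism defined by $\Phi^{-1}$.

For the rest of this section, let $K$ be $\R$ or $\C$. Let $U$ and $V$ be smooth quasi-projective $K$-schemes of pure dimension $n$, with nowhere vanishing $n$-forms $\omega_{U}$ and $\omega_{V}$. Let $E' \in D^{b}(U \times V)$. Write $\Phi'$ for its transform from $U$ to $V$, and put $E'_{x} = \Phi'(\Order_{x})$. We say that $E'$ is \emph{point-like over $U$ with multiplier $\lambda \in K^{\times}$} if the following hold:
\begin{itemize}
\item the support of $E'$ is proper over $U$;
\item the map $\Phi' \colon \Ext^{\ast}(\Order_{x}, \Order_{x'}) \to \Ext^{\ast}(E'_{x}, E'_{x'})$ is bijective for all $x, x' \in U(\C)$;
\item $\Tr_{\omega_{V}} \circ \Phi' = \lambda \Tr_{\omega_{U}}$ on $\Ext^{n}(\Order_{x}, \Order_{x})$ for all $x \in U(\C)$.
\end{itemize}
Being point-like over $V$ is defined by exchanging the factors.

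Now let $\eta_{X}$ and $\eta_{Y}$ be corresponding non-zero $m$-canonical forms, with non-vanishing loci $U_{0} \subset X$ and $V_{0} \subset Y$. Let $U \to U_{0}$ and $V \to V_{0}$ be the \'etale covers of degree $m$ parametrizing their $m$-th roots. Let $\omega_{U}$ and $\omega_{V}$ be the tautological roots.

\begin{proposition} \label{0007}
There is an object $E' \in D^{b}(U \times V)$ that is point-like over $U$ with multiplier $1$ and point-like over $V$ with some multiplier.
\end{proposition}

\begin{proof}
At a geometric point $(x, y)$ of the support of $E$, the derived fiber of $E$ is non-zero. So \eqref{0006} shows that $x \in U_{0}$ if and only if $y \in V_{0}$. Therefore the restriction of $E$ to $U_{0} \times V_{0}$ has support proper over both factors.

Write $\pi$ for either covering map. Let $\tilde{E}$ be the pullback of $E$ to $U \times V$. Its automorphism $\varphi = \omega_{V}^{-1} \circ \rho \circ \omega_{U}$ satisfies $\varphi^{m} = 1$ by \eqref{0006}. Let $E'$ be the image of the idempotent $m^{-1} \sum_{j=0}^{m-1} \varphi^{j}$.

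We may check the required properties over $\C$. There $\tilde{E}$ is the sum of the $m$ eigen-summands of $\varphi$. The deck group of either factor permutes these summands simply transitively. This has two consequences. First, the natural morphism
\begin{equation} \label{0022}
	(\pi \times 1)^{\ast} E \to (1 \times \pi)_{\ast} E'
\end{equation}
on $U \times V_{0}$ is an isomorphism, as one sees after pulling back by $1 \times \pi$. Thus $\pi_{\ast} \Phi' \cong \Phi \pi_{\ast}$ on objects with finite support. Second, $\pi^{\ast} E_{x_{0}} = \bigoplus_{\pi(x) = x_{0}} E'_{x}$ for $x_{0} \in U_{0}(\C)$. For $x' \in U(\C)$, adjunction now gives
\[
	\bigoplus_{\pi(x) = x_{0}} \Ext^{\ast}(E'_{x}, E'_{x'})
	\cong \Ext^{\ast}(E_{x_{0}}, E_{\pi(x')})
	\cong \Ext^{\ast}(\Order_{x_{0}}, \Order_{\pi(x')}).
\]
This space is zero if $x_{0} \ne \pi(x')$, and has dimension $2^{n}$ otherwise. The map $\Phi'$ is injective on $\Ext^{\ast}(\Order_{x'}, \Order_{x'})$, because $\pi_{\ast} \Phi' \cong \Phi \pi_{\ast}$ is. Its image accounts for all $2^{n}$ dimensions. This proves the bijectivity condition for all $x$ and $x'$.

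The morphism \eqref{0022} commutes with $\rho \circ \omega_{U}$, and $\rho \circ \omega_{U} = \omega_{V}$ on $E'$. Hence, for $u \in \Ext^{n}(\Order_{x}, \Order_{x})$, Proposition \ref{0005} gives
\[
	\Tr_{\omega_{V}}(\Phi' u)
	= \Tr \bigl( \rho \circ \Phi \pi_{\ast}(\omega_{U} \circ u) \bigr)
	= \Tr_{\omega_{U}}(u).
\]

Finally, consider the equivalence from $D^{b}(Y)$ to $D^{b}(X)$ with kernel $E$. Its normalized isomorphism is a $K^{\times}$-multiple of $\rho^{-1}$. The same argument with the factors exchanged shows that $E'$ is point-like over $V$.
\end{proof}

\section{Hodge bundles}

Let $R$ be an excellent discrete valuation ring with fraction field $K$. A \emph{model} of $X$ is a proper flat $R$-scheme $\mathcal{X}$ with generic fiber $X$. Let $\omega_{\mathcal{X}/R}$ be its dualizing sheaf. Write $\langle \; , \; \rangle$ for the Serre pairing between $H^{n}(X, \Order_{X})$ and $\Gamma(X, \Omega_{X})$. Grothendieck duality gives
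\begin{equation} \label{0023}
	\Gamma(\mathcal{X}, \omega_{\mathcal{X}/R})
	= \{ \omega \in \Gamma(X, \Omega_{X}) \mid
		\langle a, \omega \rangle \in R \text{ for all } a \in H^{n}(\mathcal{X}, \Order_{\mathcal{X}}) \}.
\end{equation}
This lattice can only shrink when $\mathcal{X}$ is replaced by a model dominating it. Let $\Hdg(X/R)$ be the intersection of these lattices over all models.

\begin{proposition} \label{0008}
The module $\Hdg(X/R)$ is a lattice in $\Gamma(X, \Omega_{X})$. It equals $\Gamma(\mathcal{X}, \omega_{\mathcal{X}/R})$ for any regular model $\mathcal{X}$.
\end{proposition}

\begin{proof}
Fix a model $\mathcal{X}$. The normal models $\mathcal{X}'$ dominating $\mathcal{X}$ are cofinal. The regular locus of $\mathcal{X}'$ is a local complete intersection over $R$. On it, there is a natural map $\Omega^{n}_{\mathcal{X}'/R} \to \omega_{\mathcal{X}'/R}$ that is the identity over $K$. The map extends to $\mathcal{X}'$ because the target is reflexive. Hence $\Hdg(X/R)$ contains the image of $\Gamma(\mathcal{X}, \Omega^{n}_{\mathcal{X}/R})$, which spans $\Gamma(X, \Omega_{X})$. This proves the first assertion.

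If $\mathcal{X}$ is regular, then $\omega_{\mathcal{X}'/R}$ pushes forward to $\omega_{\mathcal{X}/R}$, since regular local rings are pseudo-rational (\cite[Section 4]{LT81}). This proves the second assertion.
\end{proof}

\begin{theorem} \label{0009}
The lattices $\Hdg(X/R)$ and $\Hdg(Y/R)$ are matched by \eqref{0006}.
\end{theorem}

\begin{proof}
Let $\omega_{X}$ and $\omega_{Y}$ correspond, and assume $\omega_{Y} \in \Hdg(Y/R)$. Let $\mathcal{X}$ be a model of $X$ and let $a \in H^{n}(\mathcal{X}, \Order_{\mathcal{X}})$. Put $G = \Phi(\Order_{X})$. The class $a$ gives an element of $\Ext^{n}(\Order_{X}, \Order_{X})$, and hence an element $\Phi(a) \in \Ext^{n}(G, G)$. By Proposition \ref{0005} and \eqref{0006},
\begin{equation} \label{0024}
	\langle a, \omega_{X} \rangle
	= \Tr_{\omega_{X}}(a)
	= \Tr_{\omega_{Y}}(\Phi(a))
	= \langle \tr \Phi(a), \omega_{Y} \rangle.
\end{equation}
Here $\tr \colon \Ext^{n}(G, G) \to H^{n}(Y, \Order_{Y})$ is the trace of the perfect complex $G$. We will extend $\tr \Phi(a)$ to a model of $Y$.

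Represent $E$ by a bounded complex of vector bundles $E^{i}$. Choose a model $\mathcal{Y}$ of $Y$ and coherent extensions $\mathcal{E}^{i}$ of the $E^{i}$ to $\mathcal{X} \times_{R} \mathcal{Y}$. They are flat over the open subset $Y \subset \mathcal{Y}$. By the flattening theorem (\cite[Part I, Theorem 5.2.2]{RG71}), their strict transforms become flat after a blow-up of $\mathcal{Y}$ with center in the special fiber. So we may assume that all $\mathcal{E}^{i}$ are flat over $\mathcal{Y}$.

Multiplying the differentials of $E$ by powers of a uniformizer does not change its isomorphism class. After such a change, they extend to the $\mathcal{E}^{i}$. The extensions form a complex $\mathcal{E}$, since the $\mathcal{E}^{i}$ have no $R$-torsion.

The pushforward $\mathcal{G}$ of $\mathcal{E}$ to $\mathcal{Y}$ is perfect, by properness and flatness. Its generic fiber is $G$. Cup product with $a$ defines an element of $\Ext^{n}(\mathcal{G}, \mathcal{G})$ extending $\Phi(a)$. Its trace lies in $H^{n}(\mathcal{Y}, \Order_{\mathcal{Y}})$ and extends $\tr \Phi(a)$.

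By \eqref{0023} and \eqref{0024}, we get $\langle a, \omega_{X} \rangle \in R$. Hence $\omega_{X} \in \Hdg(X/R)$. The converse follows by using $\Phi^{-1}$.
\end{proof}

Over a global field, $X$ has a smooth proper model over a dense open subset of $C$. By Proposition \ref{0008}, the lattices at the closed points of $C$ therefore glue to a vector bundle $\Hdg(X)$. Theorem \ref{0009} gives the part of Theorem \ref{0002} that does not involve metrics.

\section{Signatures} \label{0019}

In this section and the next, $n$ is a positive multiple of $4$. Let $M$ be a manifold. A \emph{Hermitian complex} on $M$ is a bounded complex $(P, d)$ of topological complex vector bundles with continuous pairings $b \colon P^{i} \times P^{n-i} \to \C$. The pairings are linear in the first variable and antilinear in the second. We require
\[
	b(du, v) + (-1)^{\deg u} b(u, dv) = 0,
	\qquad
	b(v, u) = (-1)^{\deg u} \overline{b(u, v)}.
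\]
We also require $b$ to be non-degenerate on the cohomology of every fiber. Let $Z \subset M$ be a closed subset outside which all fibers are acyclic.

Put $h(u, v) = b(u, v)$ if $\deg u$ is even, and $h(u, v) = \sqrt{-1} \, b(u, v)$ if $\deg u$ is odd. Put $\delta = e^{-\pi \sqrt{-1}/4} d$. Then $h$ is a Hermitian form on $\bigoplus_{i} P^{i}$, and $h(\delta u, v) = -h(u, \delta v)$. Choose Hermitian metrics $(\; , \;)$ on the $P^{i}$, and write $h(u, v) = (Su, v)$. Then
\begin{equation} \label{0025}
	S^{\ast} = S, \qquad S \delta = -\delta^{\ast} S.
\end{equation}
Put $D = \delta + \delta^{\ast}$. Non-degeneracy of $b$ means that the cone of $S$, with differential
\[
	\begin{pmatrix} \delta & 0 \\ S & \delta^{\ast} \end{pmatrix},
\]
is fiberwise acyclic. Equivalently, the sum of this matrix and its adjoint is invertible. That sum is conjugate to $(D + S) \oplus (D - S)$. So the self-adjoint operators $D \pm S$ are invertible. Let $P_{\pm}$ be the subbundle on which $D \pm S$ is positive.

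Outside $Z$, the same argument applies to $tb$ for every $t \in [-1, 1]$. The path of invertible operators $D + tS$ then identifies $P_{+}$ with $P_{-}$ there, canonically up to homotopy. We obtain a class
\[
	\sig(P, b) = [P_{+}] - [P_{-}] \in K^{0}(M, M \setminus Z) \otimes \Q.
\]
It does not depend on the metrics, since they form a convex set. It is compatible with pullbacks and orthogonal sums, and it changes sign with $b$.

\begin{proposition} \label{0010} \mbox{}
\begin{enumerate}
\item \label{0026}
Let $(P, b)$ and $(P', b')$ be Hermitian complexes, and let $f \colon P \to P'$ be a quasi-isomorphism. Assume that $f^{\ast} b'$ is a positive multiple of $b$ on the cohomology of each fiber. Then $\sig(P, b) = \sig(P', b')$.
\item \label{0027}
If $P$ is a direct sum of two subcomplexes on each of which $b$ vanishes, then $\sig(P, b) = 0$.
\item \label{0028}
Let $G = G_{+} \oplus G_{-}$ be an orthogonal sum of a positive definite and a negative definite Hermitian vector bundle. Tensoring with $G$ multiplies the signature by $[G_{+}] - [G_{-}]$.
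\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{0026} Every form on the segment from $b$ to $f^{\ast} b'$ is non-degenerate. So we may assume $b = f^{\ast} b'$. An acyclic complex with the zero form has signature zero. After adding the cone of $\mathrm{id}_{P}$ to $P'$, we may therefore assume that $f$ is injective on fibers. Its cokernel $Q$ is a bounded acyclic complex of vector bundles, hence contractible. So $P' \cong P \oplus Q$. The forms $b'$ and $b \oplus 0$ agree on the cohomology of each fiber, and the segment between them finishes the proof.

\eqref{0027} The automorphism $(1, -1)$ carries $b$ to $-b$.

\eqref{0028} Give $G_{\pm}$ the metric defined by $\pm$ its form. Then the operator $D + S$ for $P \otimes G_{\pm}$ is $(D \pm S) \otimes 1$.
\end{proof}

\section{Real loci}

Let $U$ be a smooth quasi-projective $\R$-scheme of pure dimension $n$, with a nowhere vanishing $n$-form $\omega$. Let $T$ be a smooth quasi-projective $\C$-scheme. Write $H^{\ast}(T)$ for $H^{\ast}(T(\C), \Q)$. A \emph{family over $T$} is an object $F \in D^{b}(U_{\C} \times T)$ whose support is proper over $T$.

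The complex conjugate $\bar{F}$ is a family over the conjugate scheme $\bar{T}$. Let $r \colon U_{\C} \times T \times \bar{T} \to T \times \bar{T}$ be the projection. The complexes
\[
	r_{\ast} \sHom(\bar{F}, F)
	\quad \text{and} \quad
	r_{\ast} \sHom(F, \bar{F})
\]
on $T \times \bar{T}$ are perfect. Composition followed by the relative trace $\Tr_{\omega}$ pairs them into $\Order[-n]$.

Represent them by bounded complexes of vector bundles, and restrict along the map $T(\C) \to (T \times \bar{T})(\C)$, $t \mapsto (t, \bar{t})$. Restriction is a tensor functor to the homotopy category of complexes of topological vector bundles, because bounded acyclic complexes become contractible. The two restrictions are complex conjugates of each other. Let $P(F)$ be the first one. Its fiber at $t$ computes $\Ext^{\ast}(\overline{F_{t}}, F_{t})$, and the pairing on this space is
\begin{equation} \label{0029}
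	(u, v) \mapsto \Tr_{\omega}(u \circ \bar{v}).
\end{equation}

The pairing is Hermitian up to homotopy, since $\omega$ is real and the trace is graded cyclic. Averaging gives a strictly Hermitian representative. It is non-degenerate by Serre duality. Thus $P(F)$ is a Hermitian complex on $T(\C)$. Its signature is independent of all choices by Proposition \ref{0010} \eqref{0026}. Define
\[
	\sigma_{U}(F) = \sum_{j} 2^{-j} \ch_{j}(\sig P(F)) \in H^{\ast}(T).
\]

\begin{proposition} \label{0011}
The class $\sigma_{U}(F)$ commutes with pullback in $T$ and is additive in distinguished triangles. For a vector bundle $G$ on $T$, we have
\[
	\sigma_{U}(F \otimes G) = \sigma_{U}(F) \ch(G).
\]
\end{proposition}

\begin{proof}
Compatibility with pullback follows from base change.

The complex $P(F \oplus F')$ is the orthogonal sum of $P(F)$, $P(F')$ and the sum of the two cross terms. The form vanishes on each cross term. So $\sigma_{U}$ is additive for direct sums, by Proposition \ref{0010} \eqref{0027}. Given a morphism $e \colon F''[-1] \to F'$, the cone of $se$ is a family over $T \times \A^{1}$, where $s$ is the coordinate of $\A^{1}$. Its fibers at $s = 0$ and $s = 1$ are $F' \oplus F''$ and the cone of $e$. Additivity in triangles follows from the homotopy invariance of $H^{\ast}$.

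Finally, $P(F \otimes G) = P(F) \otimes \sHom(\bar{G}, G)$, where the second factor has the form $(u, v) \mapsto \tr(u \bar{v})$. Choose a metric on $G$. In a unitary frame, this form is positive on symmetric matrices and negative on skew-symmetric ones. A unitary change of frame $g$ acts by $u \mapsto g u g^{\mathrm{T}}$. Hence the positive and negative parts are $\mathrm{Sym}^{2} G$ and $\bigwedge^{2} G$. Their difference is the Adams operation $\psi^{2} G$, and $\ch_{j}(\psi^{2} G) = 2^{j} \ch_{j}(G)$. Now apply Proposition \ref{0010} \eqref{0028}.
\end{proof}

\begin{proposition} \label{0012}
Let $g \colon W \to T$ be a proper morphism of smooth quasi-projective $\C$-schemes. For a family $F$ over $W$, we have
\[
	\sigma_{U}((1 \times g)_{\ast} F) \td(T) = g_{\ast} \bigl( \sigma_{U}(F) \td(W) \bigr).
\]
\end{proposition}

\begin{proof}
Proposition \ref{0011} lets us follow the proof of the Grothendieck--Riemann--Roch theorem in \cite[Section 15.2]{Ful98}. It suffices to treat projections $\PP^{N} \times T \to T$ and closed immersions.

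By the resolution of the diagonal of $\PP^{N}$, the Grothendieck group of families over $\PP^{N} \times T$ is generated by the objects $F_{0} \otimes \Order(j)$, with $F_{0}$ a family over $T$. For these, the assertion is the Riemann--Roch formula for $\Order(j)$.

Let $g$ be a closed immersion with normal bundle $N$. Let $M$ be the blow-up of $T \times \PP^{1}$ along $W \times \{\infty\}$. Its fiber $M_{0}$ over $0$ is $T$. Its fiber over $\infty$ is the sum of two smooth divisors: the projective completion $M'$ of $N$, and the blow-up $M''$ of $T$ along $W$. There is a closed immersion $W \times \PP^{1} \to M$. It is transversal to $M_{0}$ and $M'$, meets $M'$ in the zero section $z \colon W \to M'$, and misses $M''$.

Pull $F$ back to $W \times \PP^{1}$ and push it forward to a family $\tilde{F}$ over $M$. Then $\sigma_{U}(\tilde{F})$ restricts to $\sigma_{U}((1 \times g)_{\ast} F)$ on $M_{0}$, and to zero on $M''$. On $M'$, the family $\tilde{F}$ is the pullback of $F$ tensored with $z_{\ast} \Order_{W}$. So the restriction of $\sigma_{U}(\tilde{F})$ to $M'$ is
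\[
	\sigma_{U}(F) \ch(z_{\ast} \Order_{W}) = z_{\ast} \bigl( \sigma_{U}(F) \td(N)^{-1} \bigr).
\]
Multiply $\sigma_{U}(\tilde{F})$ by the relation $[M_{0}] = [M'] + [M'']$ in $H^{2}(M)$, and push forward to $T$. We get
\[
	\sigma_{U}((1 \times g)_{\ast} F) = g_{\ast} \bigl( \sigma_{U}(F) \td(N)^{-1} \bigr),
\]
as required.
\end{proof}

The structure sheaf $\Order_{\Delta}$ of the diagonal is a family over $U_{\C}$. Put
\[
	\theta_{U} = \sigma_{U}(\Order_{\Delta}) \in H^{\ast}(U_{\C}).
\]
Orient the closed submanifold $U(\R) \subset U(\C)$ by $\omega$. Let $[U(\R)] \in H^{n}(U_{\C})$ be its Poincar\'e dual class.

\begin{proposition} \label{0013}
The components of $\theta_{U}$ of degree less than $n$ vanish. Its component of degree $n$ is $\pm [U(\R)]$, with a sign depending only on $n$.
\end{proposition}

\begin{proof}
The fiber of $P(\Order_{\Delta})$ at $x$ computes $\Ext^{\ast}(\Order_{\bar{x}}, \Order_{x})$. It is acyclic unless $x$ is real. So $\theta_{U}$ comes from
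\[
	H^{\ast}(U(\C), U(\C) \setminus U(\R)) \cong H^{\ast - n}(U(\R)).
\]
This proves the first assertion. It also shows that the component of degree $n$ can be computed locally on $U(\R)$.

Near a real point, choose \'etale coordinates $z_{1}, \dots, z_{n}$ defined over $\R$. Write $\omega = f \, dz_{1} \wedge \dots \wedge dz_{n}$ and $y = (\operatorname{Im} z_{1}, \dots, \operatorname{Im} z_{n})$. In a small neighborhood, $P(\Order_{\Delta})$ is quasi-isomorphic to the Koszul complex of the functions $z_{j} - \bar{z}_{j}$, placed in degrees $0$ to $n$. After rescaling its terms by constants, we may write it as $\bigwedge^{\ast} \C^{n}$ with $\delta = y \wedge {}$. Give it the standard metric.

By \eqref{0020} and \eqref{0029}, the operator $S$ at a real point $x$ is $f(x) S_{0}$, where $S_{0}$ depends only on $n$. Divide the second equation of \eqref{0025} by $|y|$, and let $y$ tend to zero along a ray. This gives
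\begin{equation} \label{0030}
	S_{0}(e \wedge u) = -\iota_{e} S_{0}(u) \qquad (e \in \R^{n}),
\end{equation}
where $\iota_{e}$ denotes contraction. In particular, the constant operator $S_{0}$ makes the Koszul complex a Hermitian complex. By Proposition \ref{0010} \eqref{0026}, we may replace $S$ by $\operatorname{sgn}(f) S_{0}$.

Let $e_{1}, \dots, e_{n}$ be the standard basis. Put $c_{j} = e_{j} \wedge {} + \iota_{e_{j}}$ and $\gamma = c_{1} \cdots c_{n}$. As $4$ divides $n$, the operator $\gamma$ is a self-adjoint involution. It anticommutes with each $c_{j}$ and commutes with each $e_{j} \wedge {} - \iota_{e_{j}}$. So it satisfies \eqref{0030}. A solution of \eqref{0030} is determined by its value at $1$, and both $S_{0}(1)$ and $\gamma(1)$ lie in $\bigwedge^{n} \C^{n}$. Hence $S_{0}$ is a non-zero real multiple of $\gamma$.

It remains to compute the signature for $S = \gamma$. The operator
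\[
	D + t\gamma = \sum_{j} y_{j} c_{j} + t\gamma
\]
is Clifford multiplication by $(y, t) \in \R^{n+1}$. The product $c_{1} \cdots c_{n} \gamma$ of all generators equals $1$. So $\bigwedge^{\ast} \C^{n}$ is a sum of $2^{n/2}$ copies of a single irreducible Clifford module. For an irreducible module, the positive eigenbundle on the unit sphere of $\R^{n+1}$ gives a Bott generator (\cite[Section 11]{ABS64}).

The signature is therefore $\pm 2^{n/2}$ times the Bott class in $K^{0}(\R^{n}, \R^{n} \setminus \{0\})$. Its Chern character, divided by $2^{n/2}$, is the Thom class up to a universal sign. The factor $\operatorname{sgn}(f)$ converts the coordinate orientation into the orientation given by $\omega$.
\end{proof}

\begin{theorem} \label{0014}
Let $W$ be smooth and quasi-projective over $\C$. Let $f \colon W \to U_{\C}$ be a morphism and $g \colon W \to T$ a proper morphism. Then
\begin{equation} \label{0031}
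	\sigma_{U}((f, g)_{\ast} \Order_{W}) \td(T) = g_{\ast} \bigl( f^{\ast} \theta_{U} \cdot \td(W) \bigr).
\end{equation}
If $U$ is projective, then $\sigma_{U}(F) = \mathrm{pr}_{T \ast}(\ch(F) \td(U) \, \theta_{U})$ for every family $F$ over $T$.
\end{theorem}

\begin{proof}
We have $(f, g)_{\ast} \Order_{W} = (1 \times g)_{\ast} (1 \times f)^{\ast} \Order_{\Delta}$. So \eqref{0031} follows from Propositions \ref{0011} and \ref{0012}.

By d\'evissage and resolution of singularities, the class of any family is an integral combination of classes $(f, g)_{\ast} \Order_{W}$. Here $W$ runs over resolutions of closed subvarieties of the support. The second assertion thus follows from \eqref{0031} and the Grothendieck--Riemann--Roch theorem for $(f, g)$.
\end{proof}

Together with Proposition \ref{0013}, this proves Theorem \ref{0004}.

\section{Real and complex periods}

Let $U$ and $V$ be smooth quasi-projective $\R$-schemes of pure dimension $n$, where $n$ is now arbitrary. Let $\omega_{U}$ and $\omega_{V}$ be nowhere vanishing $n$-forms on them.

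\begin{proposition} \label{0015}
Let $E' \in D^{b}(U \times V)$ be point-like over $U$ with multiplier $\pm 1$, and point-like over $V$ with some multiplier. Assume that $\omega_{V}$ is square integrable on $V(\C)$. Then
\[
	\int_{U(\R)} |\omega_{U}| = \int_{V(\R)} |\omega_{V}| < \infty.
\]
\end{proposition}

\begin{proof}
Multiply $U$ and $V$ by a real elliptic curve, and $E'$ by the structure sheaf of its diagonal. This preserves the hypotheses and multiplies both integrals by the same positive number. So we may assume that $n$ is a positive multiple of $4$.

We first compare the classes $\theta_{U}$ and $\theta_{V}$. Regard $E'$ as a family of objects on $U$ over $T = V_{\C}$. Apply the transform from $V$ to $U$ relatively over $T \times \bar{T}$. Since $E'$ is real, this gives a morphism $P(\Order_{\Delta_{V}}) \to P(E')$. As $E'$ is point-like over $V$, the morphism is a quasi-isomorphism on every fiber. It multiplies the pairings \eqref{0029} by one non-zero real constant. Proposition \ref{0010} \eqref{0026} gives $\sigma_{U}(E') = \pm \theta_{V}$.

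As in the proof of Theorem \ref{0014}, write
\[
	[E'] = \sum_{i} n_{i} [(f_{i}, g_{i})_{\ast} \Order_{W_{i}}]
\]
in the Grothendieck group of complexes supported on the support of $E'_{\C}$. Both $f_{i} \colon W_{i} \to U_{\C}$ and $g_{i} \colon W_{i} \to V_{\C}$ are proper. By \eqref{0031},
\begin{equation} \label{0032}
	\theta_{V} \td(V) = \pm \sum_{i} n_{i} \, g_{i \ast} \bigl( f_{i}^{\ast} \theta_{U} \cdot \td(W_{i}) \bigr).
\end{equation}

Next we pair \eqref{0032} with $\omega_{V}$. Choose smooth projective compactifications $\hat{U}$ and $\hat{V}$ over $\R$. Choose also smooth projective compactifications $\hat{W}_{i}$ on which $f_{i}$ and $g_{i}$ extend to morphisms $\hat{f}_{i}$ and $\hat{g}_{i}$. We use the following facts about the Hodge filtration on compactly supported cohomology (\cite[Section 8]{Del74}):
\begin{equation} \label{0033}
	\begin{gathered}
		F^{p} H^{k}_{c}(V(\C), \C) = 0 \quad \text{for } p > \min(k, n), \\
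		F^{n} H^{n}_{c}(V(\C), \C) \isomto \Gamma(\hat{V}_{\C}, \Omega_{\hat{V}}).
	\end{gathered}
\end{equation}
The same holds for $U$. The inverse of the isomorphism in \eqref{0033} is given by integration over chains relative to the boundary.

Being square integrable, $\omega_{V}$ is regular on $\hat{V}$. It therefore defines a class $w \in F^{n} H^{n}_{c}(V(\C), \C)$. Put
\[
	\xi = \sum_{i} n_{i} \, f_{i \ast} \bigl( g_{i}^{\ast} w \cdot \td(W_{i}) \bigr) \in H^{\ast}_{c}(U(\C), \C).
\]
The component of $\xi$ of degree $n + 2j$ lies in $F^{n+j}$. By \eqref{0033}, it vanishes unless $j = 0$. So $\xi$ is the class of a regular $n$-form on $\hat{U}_{\C}$, which we also denote by $\xi$. Pair \eqref{0032} with $w$, and use the projection formula and Proposition \ref{0013}. The result is
\begin{equation} \label{0034}
	\int_{V(\R)} |\omega_{V}| = \pm \int_{U(\R)} \xi,
\end{equation}
where $U(\R)$ is oriented by $\omega_{U}$. Both integrals converge.

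It remains to show that $\xi = \pm \omega_{U}$. Put $\hat{E} = \sum_{i} n_{i} [(\hat{f}_{i}, \hat{g}_{i})_{\ast} \Order_{\hat{W}_{i}}]$. By the Grothendieck--Riemann--Roch theorem,
\[
	\xi
	= \td(\hat{U}) \cdot \mathrm{pr}_{\hat{U} \ast} \bigl( \ch(\hat{E}) \td(\hat{V}) \, \omega_{V} \bigr)
	= \mathrm{pr}_{\hat{U} \ast} \bigl( \ch_{n}(\hat{E}) \, \omega_{V} \bigr)
\]
in $H^{\ast}(\hat{U}(\C), \C)$. The second equality holds for reasons of Hodge type. As the $f_{i}$ are proper, the restriction of $\hat{E}$ to $U_{\C} \times \hat{V}_{\C}$ is the class of $E'$ extended by zero.

The Chern character in Hodge cohomology is the trace of the exponential of the Atiyah class, up to sign conventions (\cite[Section 10.1]{HL10}). Contracting the Atiyah class of $E'$ with a tangent vector $\partial \in T_{x} U = \Ext^{1}(\Order_{x}, \Order_{x})$ gives the Kodaira--Spencer class $\Phi'(\partial) \in \Ext^{1}(E'_{x}, E'_{x})$. These classes anticommute, since the $\partial$ do. Hence
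\[
	\xi(\partial_{1}, \dots, \partial_{n})
	= c \Tr_{\omega_{V}} \bigl( \Phi'(\partial_{1} \cdots \partial_{n}) \bigr)
\]
for a constant $c$ depending only on $n$. The multiplier over $U$ is $\pm 1$, so \eqref{0020} gives $\xi = \pm c \, \omega_{U}$. In the special case of the diagonal kernel on an abelian variety, we have $\xi = \omega_{U}$. Therefore $c = \pm 1$, and \eqref{0034} proves the proposition.
\end{proof}

\begin{theorem} \label{0016}
Let $K$ be $\R$ or $\C$, and let $\eta_{X}$ and $\eta_{Y}$ be corresponding $m$-canonical forms with $m \ge 1$. Then their densities on $X(K)$ and $Y(K)$ have the same total mass.
\end{theorem}

\begin{proof}
We may assume that the forms are non-zero. Replacing them by their squares and $m$ by $2m$ does not change the densities. After this replacement, let $U$, $V$ and $E'$ be as in Proposition \ref{0007}. The form $\omega_{V}$ is square integrable, since
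\begin{equation} \label{0035}
	\int_{V(\C)} |\omega_{V} \wedge \bar{\omega}_{V}|
	= m \int_{Y(\C)} |\eta_{Y} \wedge \bar{\eta}_{Y}|^{1/m}.
\end{equation}

Let $K = \R$. As $\eta_{X}$ is a square, it has exactly two real $m$-th roots at each real point where it is non-zero. So
\[
	\int_{U(\R)} |\omega_{U}| = 2 \int_{X(\R)} |\eta_{X}|^{1/m},
\]
and similarly for $V$. Now apply Proposition \ref{0015}.

Let $K = \C$. The Weil restriction of $U$ to $\R$ has complexification $U \times \bar{U}$ and real locus $U(\C)$. It carries the real form $(\sqrt{-1})^{n} \omega_{U} \wedge \bar{\omega}_{U}$. The same holds for $V$. Represent $E'$ by a bounded complex of coherent sheaves. Then $E' \boxtimes \bar{E}'$ descends to the product of the two Weil restrictions. By the K\"unneth formula, it is point-like over both, with each multiplier $\lambda$ replaced by $\pm |\lambda|^{2}$. So Proposition \ref{0015} gives
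\[
	\int_{U(\C)} |\omega_{U} \wedge \bar{\omega}_{U}| = \int_{V(\C)} |\omega_{V} \wedge \bar{\omega}_{V}|.
\]
We conclude by \eqref{0035} and its analogue for $U$.
\end{proof}

This proves Theorem \ref{0001}.

\begin{theorem} \label{0017}
Let $K$ be a global field. Then $\Hdg(X) \cong \Hdg(Y)$ and $h(X) = h(Y)$. If $K$ is a number field, this isomorphism preserves the Faltings metrics. If moreover the geometric genus is one, then $X$ and $Y$ have equal global periods.
\end{theorem}

\begin{proof}
The matching of forms commutes with extension to every completion of $K$, by Proposition \ref{0005}. Apply Theorem \ref{0009} at the closed points of $C$, and Theorem \ref{0016} with $m = 1$ at the archimedean places.
\end{proof}

This completes the proofs of Theorems \ref{0002} and \ref{0003}.

\begin{remark} \label{0018}
One may ask whether Theorem \ref{0001} holds over $p$-adic fields in every dimension. We do not prove this. Suppose that $X$ and $Y$ have smooth proper models with trivial canonical bundles. By Theorem \ref{0009}, generators of these bundles correspond up to a unit. By Weil's formula, the equality of $p$-adic volumes would then say that the two reductions have the same number of rational points. This is predicted by Orlov's conjecture on the motives of derived equivalent varieties (\cite{Orl05}).
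\end{remark}

\end{document}
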